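\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,slashed}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Dirac}{\slashed{D}^{1,0}}
\newcommand{\db}{\bar\partial}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
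\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\title{Super \(J\)-holomorphic Curves:\\ Generic Smoothness of the Moduli Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \((N,\omega)\) be a symplectic manifold of dimension at least four.
Keßler, Sheshmani and Yau showed that the super \(J\)-holomorphic curves in \(N\) form a supermanifold, provided that a Cauchy--Riemann operator and a twisted Dirac operator are surjective.
We prove that in positive genus this hypothesis holds at all simple curves for generic \(J\).
We also let the super Riemann surface vary, and we include multiple covers by letting \(J\) depend on the domain.
In genus zero the hypothesis is not generic.
There we determine, for generic \(J\), exactly where the moduli space is a supermanifold, and we give targets for which the hypothesis fails for every \(J\).
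\end{abstract}

\section{Introduction}

In this article we determine to what extent a generic almost complex structure \(J\) makes the moduli space of super \(J\)-holomorphic curves smooth.
For ordinary curves the answer is classical: the simple ones form a manifold for generic \(J\), see~\cite{MS}.
Keßler, Sheshmani and Yau~\cite{KSY} replaced the domain by a super Riemann surface.
Their curves carry a spinor field in addition to a map, and this field is governed by a second transversality condition.
Smoothness has therefore remained a hypothesis, for instance in the construction of super stable maps in~\cite{KSY2}.

Let us fix the setting.
Throughout, \((N,\omega)\) is a symplectic manifold of dimension \(2n\geq4\), \(J\) is a compatible almost complex structure, \(A\in H_2(N,\mathbb{Z})\) and
\[
	c=\langle c_1(TN),A\rangle.
\]
A map from a super Riemann surface \(M\) to \(N\) is super \(J\)-holomorphic if its differential is complex linear on the distribution \(\mathcal{D}\subset TM\).
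Fix a closed connected Riemann surface \(\Sigma\) of genus \(p\) with a spin structure, and let the gravitino range over a finite-dimensional odd space \(\cX\).
The main theorem of~\cite{KSY} states that the moduli space \(\cM(\cX,A)\) is a supermanifold, fibered over \(\cX\) with relative dimension
\begin{equation}\label{eq:dim}
	2n(1-p)+2c\;\big|\;2c,
\end{equation}
near every \(J\)-holomorphic curve \(\phi\colon\Sigma\to N\) at which two operators are surjective.
These are the linearized Cauchy--Riemann operator \(D_\phi\) and the twisted Dirac operator \(\Dirac\) along \(\phi\).
The surjectivity of \(\Dirac\) is obtained there from curvature assumptions, and in~\cite[Section~4.1]{KSY} the authors expect it for a large set of \(\phi\) and \(J\).
They leave open the case of a varying super Riemann surface.

Our first result removes the hypothesis in positive genus.
A property holds for \emph{generic} \(J\) if it holds on a countable intersection of open dense sets in the \(C^\infty_{loc}\)-topology.
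A star indicates the restriction to simple curves.
A family \(M\to B\) of super Riemann surfaces is \emph{complete} if its Kodaira--Spencer map is everywhere surjective, and \(\cM(M/B,A)\) denotes the moduli space of super \(J\)-holomorphic maps from its fibers.

\begin{theorem}\label{thm:positive}
Let \(p\geq1\).
\begin{enumerate}
\item Fix \(\Sigma\).
For generic \(J\), the operators \(D_\phi\) and \(\Dirac\) are surjective for all simple \(J\)-holomorphic curves \(\phi\colon\Sigma\to N\) and all spin structures.
Hence, for all \(\cX\) and \(A\), the moduli space \(\cM^*(\cX,A)\) is a supermanifold fibered over \(\cX\) with relative dimension~\eqref{eq:dim}.
\item For generic \(J\), every complete family \(M\to B\) of genus \(p\) and every \(A\), the moduli space \(\cM^*(M/B,A)\) is a supermanifold whose dimension is the sum of \(\dim B\) and~\eqref{eq:dim}.
For a universal family of genus \(p\geq2\) this is
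\[
	2(n-3)(1-p)+2c\;\big|\;4(p-1)+2c.
\]
\item Fix \(\Sigma\).
For generic domain-dependent \(J=(J_z)_{z\in\Sigma}\), the conclusions of \textup{(i)} hold for all non-constant curves.
In particular, for \(A\neq0\) the whole of \(\cM(\cX,A)\) is a supermanifold fibered over \(\cX\) with relative dimension~\eqref{eq:dim}.
\end{enumerate}
\end{theorem}

The reason for the condition on the genus is a dimension count.
The operator \(\Dirac\) is complex linear of index \(c\), so one expects a cokernel in real codimension \(2c+2\).
This exceeds the dimension \(2n(1-p)+2c\) of the space of curves precisely when \(p\geq1\).
The count cannot be used as it stands, because no perturbation of \(J\) changes \(\Dirac\) in the direction tangent to the curve, and the resulting defect grows with the number of critical points of \(\phi\).
We show that the defect is outweighed by the codimension of the curves with those critical points and by the automorphisms of the domain.

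In genus zero the domain is \(\PP^{1|1}\), and we write \(\cM(A)\) for the moduli space.

\begin{theorem}\label{thm:zero}
Let \(p=0\).
For generic \(J\), the simple spheres of class \(A\) form a manifold \(X\) of dimension \(2n+2c\), and
\[
	X^{sing}=\{\phi\in X\mid \dim_\C\ker\Dirac>\max(c,2)\}
\]
is a closed subset of Hausdorff codimension at least \(2|c-2|+2\).
Over \(X\setminus X^{sing}\) the moduli space \(\cM^*(A)\) is a supermanifold of dimension
\[
	2n+2c\;\big|\;2\max(c,2).
\]
It is not a supermanifold, of any dimension, in any neighbourhood of a point of \(X^{sing}\).
\end{theorem}

For \(c\leq1\) the operator \(\Dirac\) is never surjective along a non-constant sphere, and the odd dimension differs from~\eqref{eq:dim}.
For \(c\geq2\) the next result shows that the singularities cannot be avoided and that the bound on their codimension is optimal.

\begin{theorem}\label{thm:sharp}
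Let \(p=0\) and \(n\geq3\).
\begin{enumerate}
\item Suppose that \(c\geq2\) and that \(A\) is represented by an embedded symplectic sphere.
For all \(J\) in a non-empty open set, \(X^{sing}\) contains a non-empty submanifold of codimension \(2c-2\), near whose points \(\cM^*(A)\) is not a supermanifold.
\item Let \(N\subset\PP^{n+1}\) be a general hypersurface of degree \(n\) and \(A\) the class of a line.
Then all curves of class \(A\) are simple, but there is no compatible \(J\) for which \(\cM(A)\) is a supermanifold of dimension~\eqref{eq:dim}.
\end{enumerate}
\end{theorem}

Part (i) applies even to lines in \(\PP^n\).
We consider only smooth domains and make no claim about compactifications.

The closest earlier transversality theorem is due to Groeger~\cite{Gro} and concerns a different notion of supercurve.
He perturbs an auxiliary connection in addition to \(J\) and obtains a manifold of pairs consisting of a curve and a non-zero twisted spinor, without excluding jumps of the kernel.
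Surjectivity criteria for Cauchy--Riemann operators at fixed \(J\) are given in~\cite{JY}.
For algebraic targets, moduli stacks of stable supermaps and their obstruction theories are studied in~\cite{BH,BHPR}.
We borrow several tools from the classical theory.
The normal bundle of a non-immersed curve is taken from~\cite{IS}.
Perturbations of \(J\) that fix a curve and change its normal operator appear in~\cite{GW,Wen}, and jump loci of elliptic operators are treated systematically in~\cite{DW}.
Lemma~\ref{lem:jets} is a version of the jet transversality of~\cite{CM,Oh}.
For the cubic threefold with its standard complex structure, \(X^{sing}\) consists of the lines of second type of~\cite{CG}.

The article is organized as follows.
In Section~\ref{sec:functor} we define the moduli functor for arbitrary families and characterize when it is a supermanifold.
In Section~\ref{sec:perturb} we bound, for generic \(J\), the dimension of the set of curves at which the odd linearization degenerates.
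Section~\ref{sec:generic} contains the proofs of the three theorems and some examples.

\section{The moduli functor}\label{sec:functor}

The aim of this section is to reduce the smoothness of the moduli space to the cohomology of holomorphic vector bundles on \(\Sigma\).

\subsection{Holomorphic bundles along a curve}

Let \(j\) be the complex structure of \(\Sigma\), \(K\) its canonical bundle, and \(L\) the dual of the spinor bundle, so that \(L^2=K\).
For a \(J\)-holomorphic curve \(\phi\) of class \(A\) and any torsion-free connection \(\nabla\) on \(N\),
\begin{equation}\label{eq:Dphi}
	D_\phi\xi=\tfrac12\bigl(\nabla\xi+J\nabla\xi\circ j+(\nabla_\xi J)\,d\phi\circ j\bigr).
\end{equation}
The complex linear part \(\db_\phi=\frac12(D_\phi-JD_\phi J)\) makes \(\phi^*TN\) a holomorphic vector bundle \(E=E_\phi\).
By~\cite[Remark~3.1.2]{MS} and~\cite[Section~4.2]{KSY}, the operator \(\Dirac\) is the Dolbeault operator of \(L\otimes E\) followed by a bundle isomorphism.
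Riemann--Roch and Serre duality give
\begin{equation}\label{eq:RR}
	\chi(L\otimes E)=c,\qquad \chi(L\otimes E^\vee)=-c,\qquad H^1(L\otimes E)^\vee=H^0(L\otimes E^\vee).
\end{equation}

Suppose that \(\phi\) is not constant and that \(J\) does not depend on the domain.
Naturality under diffeomorphisms of \(\Sigma\) gives \(D_\phi(d\phi\,v)=d\phi(\db v)\) for every vector field \(v\).
The right-hand side is complex linear in \(v\), so \(d\phi\colon T\Sigma\to E\) is holomorphic.
Let \(Z\) be its zero divisor and \(|Z|\) the degree of \(Z\).
Then \(T\Sigma(Z)\) is a subbundle of \(E\).
We denote the quotient by \(\nu\) and obtain the exact sequence
\begin{equation}\label{eq:seq}
	0\to L^{-1}(Z)\to L\otimes E\to L\otimes\nu\to0.
\end{equation}
As \(H^1(L^{-1})\to H^1(L^{-1}(Z))\) is surjective,
\begin{equation}\label{eq:coker}
	\coker\bigl(d\phi\colon H^1(L^{-1})\to H^1(L\otimes E)\bigr)=H^1(L\otimes\nu).
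\end{equation}
In genus zero \(L=\cO(-1)\), and~\eqref{eq:seq} yields
\begin{equation}\label{eq:h0}
	h^0(L\otimes E)=2+|Z|+h^0(L\otimes\nu),\qquad H^1(L\otimes E)=H^1(L\otimes\nu).
\end{equation}

\subsection{Families of super Riemann surfaces}

A family \(M\to B\) over a smooth supermanifold \(B\) is a proper submersion with connected fibers and an atlas of relative superconformal coordinates \((z,\theta)\).
Over an ordinary manifold the transition functions have the form \((z,\theta)\mapsto(f(z),\theta\sqrt{f'(z)})\).
Hence the fiber \(M_b\) over \(b\in B_{red}\) is determined by a pair \((\Sigma,L)\), the coordinate \(\theta\) is a holomorphic frame of \(L\), and there is a canonical projection \(\pr\colon M_b\to\Sigma\).
The even and odd superconformal vector fields on \(M_b\) are
\begin{equation}\label{eq:fields}
	f\partial_z+\tfrac12f'\theta\partial_\theta\qquad\text{and}\qquad g\,(\partial_\theta-\theta\partial_z),
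\end{equation}
where \(f\) and \(g\) are holomorphic sections of \(T\Sigma\) and \(L^{-1}\).
Differentiating the transition functions along \(B\) defines the Kodaira--Spencer map
\[
	\kappa_b\colon T_bB\to H^1(T\Sigma)\,\big|\,H^1(L^{-1}).
\]
For \(p\geq2\) every super Riemann surface lies in a universal family, for which \(\kappa\) is bijective and \(\dim B=6p-6\,|\,4p-4\), see~\cite{LR}.

Locally in \(B\), every family is trivial as a family of smooth supermanifolds.
Over \(B_{red}\) this follows by trivializing the surfaces and the bundles \(L\).
The resulting map \(M|_{B_{red}}\to M_b\) extends to \(M\), because smooth maps extend across nilpotent thickenings by a partition of unity.
By the inverse function theorem the extension gives a trivialization.

Let \(P=\frac12(1-\mathrm{i}J)\) be the projection onto \(T^{1,0}N\) and \(\bar D=\partial_{\bar\theta}+\bar\theta\partial_{\bar z}\).
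A map \(\Phi\) is super \(J\)-holomorphic if and only if
\begin{equation}\label{eq:super}
	P(\Phi)\,\bar D\Phi=0.
\end{equation}

\begin{defn}
For a supermanifold \(C\), let \(\cM(M/B,A)(C)\) be the set of pairs \((b,\Phi)\), where \(b\colon C\to B\) and \(\Phi\colon b^*M\to N\) satisfies~\eqref{eq:super} and has class \(A\) on every fiber.
We say that this functor, or a restriction of it, \emph{is a supermanifold} if it is representable.
\end{defn}

If \(B=\cX\) and \(M\) is the family of the tautological gravitino, the values on the superpoints \(\R^{0|m}\) form the functor \(\cM(\cX,A)\) of~\cite{KSY}.
In this case we also allow \(J\) to depend smoothly on \(z\in\Sigma\).
It is then pulled back along a fixed smooth map \(M\to\Sigma\) that extends \(\pr\).

If \(C\) is an ordinary manifold, we have \(\Phi=\phi+\theta\bar\theta F\) in coordinates, with \(F\) real up to a constant factor.
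Equation~\eqref{eq:super} becomes \(F=0\) and \(\db_J\phi=0\), so that \(\Phi=\phi\circ\pr\).
Thus the points of the moduli space are the pairs \(x=(b,\phi)\) with \(b\in B_{red}\) and \(\phi\) a \(J\)-holomorphic curve.
For an open set \(V\) of such pairs, \(\cM|_V\) denotes the subfunctor of families whose points lie in \(V\).

\subsection{The linearized operator}

Let \(\bD_x\) be the derivative of the left-hand side of~\eqref{eq:super} at \(x=(b,\phi)\) with respect to \(\Phi\).
Let \(\bL_x\) be its derivative with respect to \((b,\Phi)\) in a local trivialization of \(M\).
Both have an even and an odd part.
The first statement below agrees with~\cite[Section~4.1]{KSY}, and we include a proof that also covers domain-dependent \(J\).

\begin{prop}\label{prop:lin}
\leavevmode
\begin{enumerate}
\item We have \(\ker\bD_x=\ker D_\phi\,|\,H^0(L\otimes E)\) and \(\coker\bD_x=\coker D_\phi\,|\,H^1(L\otimes E)\).
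\item Suppose that the family is complete, \(\phi\) is not constant and \(J\) does not depend on the domain.
Then \(\bL_x\) is surjective if and only if \(d\phi\colon H^1(T\Sigma)\to\coker D_\phi\) is surjective and \(H^1(L\otimes\nu)=0\).
\end{enumerate}
\end{prop}

\begin{proof}
In coordinates on \(N\), write a variation of \(\Phi=\phi\circ\pr\) as
\[
	\Xi=\xi+\theta\zeta+\bar\theta\tilde\zeta+\theta\bar\theta\sigma.
\]
Here \(\xi\) is real and \(\zeta\) takes values in \(TN\otimes\C\).
Up to constant factors, \(\sigma\) is real and \(\tilde\zeta\) is the conjugate of \(\zeta\).
Since \(\bar D\Phi=\bar\theta\phi_{\bar z}\),
\begin{equation}\label{eq:lin}
	\bD_x\Xi=P\bar D\Xi+(\partial_\Xi P)\,\bar\theta\phi_{\bar z}
	=P\tilde\zeta-\theta P\sigma+\bar\theta\,\mathsf{D}\xi+\bar\theta\theta\,\mathsf{D}\zeta,
\end{equation}
where \(\mathsf{D}\xi=P\xi_{\bar z}+(\partial_\xi P)\phi_{\bar z}\) is extended complex linearly.
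On real vector fields \(\mathsf{D}\) is the linearization of \(P(\phi)\phi_{\bar z}\), that is, \(D_\phi\).
On fields of type \((1,0)\) it is therefore \(\db_\phi\).
The map \(\sigma\mapsto P\sigma\) is a bundle isomorphism.
The map \(\zeta\mapsto P\tilde\zeta\) is a surjective bundle map whose kernel consists of the fields of type \((1,0)\).
This proves (i).

For (ii), let \(\beta\in T_bB\), cover \(M\) by superconformal charts, and let \(v_{ij}\) be the cocycle representing \(\kappa_b(\beta)\).
To first order in \(\beta\), the trivialization differs from the \(i\)-th chart by a smooth vector field \(w_i\), and \(w_i-w_j=\pm(v_{ij}+\bar v_{ij})\).
In the chart, equation~\eqref{eq:super} does not depend on \(b\).
Hence its derivative in the direction \(\beta\) is \(\bD_x(w_i\Phi)\) on the \(i\)-th chart.
Adding a global vector field to all \(w_i\) does not change the class in \(\coker\bD_x\).
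We may thus take \(w_i=\pm\sum_k\rho_k(v_{ik}+\bar v_{ik})\) for a partition of unity \(\rho_k\) on \(\Sigma\).

The vector fields~\eqref{eq:fields} produce the variations \(\xi=d\phi(f)\) and \(\zeta=\pm d\phi(g)\).
By~\eqref{eq:lin}, the section \(\bD_x(w_i\Phi)\) is therefore the image under \(d\phi\) of the Dolbeault representative of \(\kappa_b(\beta)\), up to non-zero constants.
As \(\kappa_b\) is surjective, the claim follows from (i) and~\eqref{eq:coker}.
\end{proof}

\subsection{Charts}

Differentiating a family \(u\in\cM(U)\) along a tangent vector of \(U\) gives a solution of the linearized equation.
We call the resulting linear map \(T_xU\to\ker\bL_x\) the differential of \(u\).
If the even part of \(\bL_x\) is surjective on an open set \(V\), the classical implicit function theorem and elliptic regularity show that \(V\) is a manifold which represents \(\cM|_V\) on ordinary manifolds.

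\begin{prop}\label{prop:charts}
\leavevmode
\begin{enumerate}
\item If \(\cM|_V\) is represented by \(U\), then \(T_xU\cong\ker\bL_x\) for all \(x\in V\).
\item Let the even part of \(\bL_x\) be surjective on \(V\).
Let \(U\) be a supermanifold with \(U_{red}=V\), and let \(u\in\cM(U)\) extend the tautological family over \(V\).
If the differential of \(u\) is bijective at every point, then \(U\) represents \(\cM|_V\).
\item If \(\bL_x\) is surjective on \(V\), then \(\cM|_V\) is a supermanifold whose dimension is the sum of \(\dim B\) and~\eqref{eq:dim}.
Its projection to \(B\) is a submersion wherever \(\bD_x\) is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), note that the odd tangent vectors at \(x\) are the \(\R^{0|1}\)-points over \(x\).
The even ones are the \(\R^{0|2}\)-points over \(x\) that are constant on both coordinate axes.
The same points of \(\cM\) are the odd and the even elements of \(\ker\bL_x\).
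Hence the differential of the universal family is bijective.

The remaining claims are local.
Let \(C=C_0\times\R^{0|m}\) with \(C_0\) a small ball, let \(\cN\) be the ideal generated by the odd coordinates of \(C\), and put \(\mathcal{I}=\cN^i/\cN^{i+1}\) for some \(i\geq1\).
Consider a pair \((b,\Phi)\), defined modulo \(\cN^{i+1}\), that solves~\eqref{eq:super} modulo \(\cN^i\).
Let \(x\colon C_0\to V\) be its reduction.
The pairs that agree with it modulo \(\cN^i\) are \((b+\beta,\Phi+\Xi)\), where \((\beta,\Xi)\) is even with coefficients in \(\mathcal{I}\).
Since \(\cN\mathcal{I}=0\),
\begin{equation}\label{eq:step}
	\text{the left-hand side of~\eqref{eq:super} changes by }\bL_x(\beta,\Xi).
\end{equation}

For (ii) we show by induction on \(i\) that pulling back \(u\) is a bijection from maps \(C\to U\) modulo \(\cN^i\) to solutions modulo \(\cN^i\).
The case \(i=1\) is the classical one.
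A map given modulo \(\cN^i\) has lifts modulo \(\cN^{i+1}\), and these form an affine space over the even sections of \(x^*TU\otimes\mathcal{I}\).
The corresponding solution then also has lifts.
By~\eqref{eq:step} they form an affine space over the even sections of \(x^*\ker\bL\otimes\mathcal{I}\).
The pullback is affine, and its linear part is the differential of \(u\).
It is therefore bijective, and the induction ends at \(i=m+1\).

For (iii), recall from~\eqref{eq:lin} that \(\bL_x\) is built from bundle maps, two Cauchy--Riemann operators and a map on \(T_bB\).
If it is surjective, elliptic theory shows that its kernel and a right inverse depend smoothly on \(x\).
After shrinking \(V\), choose a frame \(e_1,\dots,e_r\) of the odd part of the kernel.
Let \(U=V\times\R^{0|r}\), with odd coordinates \(\lambda^a\).
Adding \(\sum\lambda^ae_a\) to the tautological family gives a solution modulo \(\cN^2\).
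Given a solution modulo \(\cN^i\), extend it arbitrarily modulo \(\cN^{i+1}\) and remove the error by~\eqref{eq:step} and the right inverse.
After finitely many steps we obtain a family \(u\) as in (ii).
The local representing supermanifolds glue by the Yoneda lemma.
The dimension is the index of \(\bL_x\), which is computed by Proposition~\ref{prop:lin}(i) and~\eqref{eq:RR}.
If \(\bD_x\) is surjective, then so is \(\ker\bL_x\to T_bB\).
\end{proof}

\section{Perturbation of the almost complex structure}\label{sec:perturb}

In this section we estimate the size of the set of simple curves at which the cohomology groups of Proposition~\ref{prop:lin} jump.
The method is to adjoin a non-zero element of the dual group to the unknowns.
The enlarged system is not transversal, even when \(J\) varies, but its defect can be bounded.

\subsection{A Sard lemma with defect}

Let \(\cJ\) be the space of smooth compatible almost complex structures.
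Its tangent vectors at \(J\) are the endomorphisms \(Y\) of \(TN\) with \(YJ=-JY\) and \(\omega(Y\cdot,\cdot)+\omega(\cdot,Y\cdot)=0\).
For fixed \(J_0\), the map \(Y\mapsto J_0\exp(-J_0Y)\) identifies a separable Fréchet space with \(\cJ\).
It also provides complex isomorphisms \((TN,J_0)\cong(TN,J)\) that depend pointwise on \(J\).

\begin{lemma}\label{lem:sard}
Let \(\cY\) be a separable Banach manifold and \(\cZ\subset\cJ\times\cY\).
Suppose that near each of its points, \(\cZ\) is contained in the zero set of a smooth map \(f\) to a Banach space, and that at this point \(\partial_yf\) is Fredholm with
\[
	\ind\partial_yf+\dim\coker df\leq e.
\]
Then, for generic \(J\), the slice \(\cZ_J\subset\cY\) is covered by countably many submanifolds of dimension at most \(e\).
In particular it is empty if \(e<0\).
If the maps \(f\) are local expressions of one section of a Banach bundle and \(df\) is surjective along \(\cZ\), then \(\partial_yf\) is surjective along \(\cZ_J\) for generic \(J\).
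\end{lemma}

\begin{proof}
Fix a point of \(\cZ\).
The image of \(df\) at this point is closed and has finite codimension.
After composing \(f\) with a projection onto this image, we may assume that \(df\) is surjective and \(\ind\partial_yf\leq e\).
Choose a finite-dimensional subspace \(Q\subset\cJ\) such that \(df\) is surjective on \(Q\oplus T\cY\).
This remains true nearby.

By the implicit function theorem with parameter \(J\), the nearby zeros of \(f\) are parametrized continuously by a closed subset of the product of a neighbourhood in \(\cJ\) and a compact ball in \(\ker\partial_yf\).
Hence there is a closed neighbourhood of our point on which the projection \(f^{-1}(0)\to\cJ\) is proper.
Let \(\Delta\subset\cJ\) be the image of the zeros in this neighbourhood at which \(\partial_yf\) is not surjective.
Then \(\Delta\) is closed.
Over every affine subspace \(J+Q\) the zeros of \(f\) form a finite-dimensional manifold, and \(\Delta\cap(J+Q)\) consists of critical values of its projection to \(J+Q\).
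By Sard's theorem \(\Delta\) is nowhere dense.

For \(J\notin\Delta\), the map \(f(J,\cdot)\) is a submersion at its zeros in the neighbourhood.
Countably many such neighbourhoods cover \(\cZ\), and both claims follow.
\end{proof}

\subsection{Variations of \(J\)}

Let \(\phi\) be a simple curve.
Its injective points are open and dense, see~\cite[Proposition~2.5.1]{MS}.
We can therefore choose, inside any given open set, a disc \(O\subset\Sigma\) which is the full preimage of an open set \(O'\subset N\) and which \(\phi\) embeds as a closed submanifold of \(O'\).
We write \(\Omega^{0,1}_c(O,\cdot)\) for the smooth forms with compact support in \(O\).

\begin{lemma}\label{lem:var}
\leavevmode
\begin{enumerate}
\item Every \(\alpha\in\Omega^{0,1}_c(O,E)\) is the variation of \(\db_J\phi\) under some \(Y\in T_J\cJ\).
\item Every \(\alpha\in\Omega^{0,1}_c(O,\Hom_\C(\nu,E))\) is the variation of \(\db_\phi\) under some \(Y\in T_J\cJ\) that vanishes on \(\phi(\Sigma)\).
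\item For every holomorphic vector bundle \(G\) on \(\Sigma\) we have \(\db\,\Gamma(G)+\Omega^{0,1}_c(O,G)=\Omega^{0,1}(G)\), and likewise in Sobolev completions.
\end{enumerate}
\end{lemma}

\begin{proof}
At a point of \(N\), the admissible \(Y\) map a given non-zero vector onto the whole tangent space, see~\cite[Lemma~3.2.2]{MS}.
Hence the bundle map \(Y\mapsto\frac12Y\,d\phi\circ j\), with values in \(\Lambda^{0,1}\otimes E\), has a real linear right inverse \(\rho\) over \(O\).
For (i), extend \(\rho\alpha\) to a section with support in \(O'\).

For (ii), choose \(Y\) with support in \(O'\) that vanishes on \(\phi(O)\) and has normal derivative \(\nabla_\xi Y=\rho(\alpha(\xi))\).
By~\eqref{eq:Dphi} the variation of \(D_\phi\xi\) is \(\frac12(\nabla_\xi Y)\,d\phi\circ j=\alpha(\xi)\).
This is complex linear in \(\xi\), so it is also the variation of \(\db_\phi\).

For (iii), the left-hand side is closed, and its annihilator consists of the holomorphic sections of \(K\otimes G^\vee\) that vanish on \(O\).
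\end{proof}

Write \(Z=\sum_{i=1}^m\ell_iz_i\).
Choose holomorphic coordinates \(z=x^1+\mathrm{i}x^2\) centered at the points \(z_i\), and coordinates on \(N\) near their images.
Put
\begin{equation}\label{eq:jet}
	\operatorname{jet}(\phi)=\bigl(\partial_{x^1}^l\phi(z_i)\bigr)_{1\leq i\leq m,\ 1\leq l\leq\ell_i}\in\R^{2n|Z|}.
\end{equation}
This vanishes at every holomorphic curve with divisor \(Z\), for any complex structures on \(\Sigma\) and \(N\).
We work with maps of class \(W^{k,2}\), where \(k\geq|Z|+3\).

\begin{lemma}\label{lem:jets}
At a simple curve with divisor \(Z\), the derivative of \((J,\phi)\mapsto(\db_J\phi,\operatorname{jet}(\phi))\) is surjective.
\end{lemma}

\begin{proof}
The image is closed.
Let \((\beta,\gamma)\) annihilate it, where \(\beta\) is a distribution and \(\gamma\in(\R^{2n|Z|})^\vee\).
By Lemma~\ref{lem:var}(i), \(\beta\) vanishes on \(O\).
On the complement of the points \(z_i\) it satisfies \(D_\phi^*\beta=0\), so it vanishes there by unique continuation.
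Thus \(\beta\) is a combination of derivatives of delta distributions at the \(z_i\).

Suppose that \(\beta\) is non-zero at \(z_i\), of exact order \(\mu\).
In a complex frame of \(\phi^*TN\), let \(\xi\) be a cutoff function times \(x^2q\), where \(q\) is a \(\C^n\)-valued homogeneous polynomial of degree \(\mu\) in the coordinates \(x^1\) and \(x^2\).
As \(\xi\) vanishes on the real axis, it does not change the jet, and so \(\beta(D_\phi\xi)=0\).
Moreover,
\[
	D_\phi\xi=\partial_{\bar z}(x^2q)\,d\bar z+O(|z|^{\mu+1}).
\]
The map \(q\mapsto\partial_{\bar z}(x^2q)\) is injective, because a holomorphic polynomial that vanishes on the real axis is zero.
It is therefore a bijection of the homogeneous polynomials of degree \(\mu\).
Hence \(\beta\) annihilates all of them, which contradicts the choice of \(\mu\).
We conclude that \(\beta=0\), and then \(\gamma=0\).
\end{proof}

\subsection{The dimension of the jump loci}

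Let \((j_t,L_t)\) be a smooth family of complex structures with spin structures on \(\Sigma\), parametrized by an open ball or a point \(\cT\).
Let \(X_J\) be the set of pairs \((t,\phi)\) such that \(\phi\) is a simple \((j_t,J)\)-holomorphic curve of class \(A\).
Put
\[
	d=\dim\cT+2n(1-p)+2c,\qquad a=\max_th^0(L_t^{-1}).
\]
Then \(a=2\) for \(p=0\), \(a\leq1\) for \(p=1\), and \(a=0\) for \(p\geq2\).
The dimension of a subset of \(X_J\) means its Hausdorff dimension in \(\cT\times C^0(\Sigma,N)\), and a negative bound means that the subset is empty.
On finite-dimensional manifolds of curves this is the usual Hausdorff dimension.

\begin{prop}\label{prop:count}
For generic \(J\), the derivative of \(\db_{j_t,J}\phi\) with respect to \((t,\phi)\) is surjective along \(X_J\), and the following subsets of \(X_J\) obey the stated bounds.
\begin{itemize}
\item[\textup{(a)}] The curves with \(Z\neq0\) have dimension at most \(d-2n+2\).
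\item[\textup{(b)}] The curves with \(H^1(L_t\otimes E)\neq0\) have dimension at most \(d-2c-2+2a\).
\item[\textup{(c)}] The curves with \(H^1(L_t\otimes\nu)\neq0\) have dimension at most \(d-2c-2+4(1-p)\).
\item[\textup{(d)}] If \(p=0\) and \(\cT\) is a point, the curves with \(Z=0\) and \(H^0(L\otimes\nu)\neq0\) have dimension at most \(d+2c-6\).
\end{itemize}
\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{lem:jets}, with the jet omitted, and Lemma~\ref{lem:sard}.

\emph{Step 1: Fixing the divisor.}
Let \(z_1,\dots,z_m\) be distinct points.
For \(w\) in a ball \(W\subset\Sigma^m\) around \((z_i)\), choose diffeomorphisms \(h_w\) of \(\Sigma\) that depend smoothly on \(w\), are isotopic to the identity and satisfy \(h_w(z_i)=w_i\).
Replace \(\cT\) by \(\cT\times W\) and pull back \(j_t\), \(L_t\) and \(\phi\) by \(h_w\).
A curve with divisor \(\sum\ell_iw_i\) becomes one with divisor \(Z=\sum\ell_iz_i\).
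The inverse operation is locally Lipschitz from \(W\times C^1\) to \(C^0\).
Countably many choices of \(m\), \(\ell_i\) and \(W\) cover all divisors.
It therefore suffices to treat curves with a fixed divisor \(Z\), at the cost of \(2m\leq2|Z|\) additional parameters.

Such curves satisfy
\[
	f_1=\db_{j_t,J}\phi=0,\qquad f_2=\operatorname{jet}(\phi)=0,
\]
where the coordinates in~\eqref{eq:jet} are chosen at the point under consideration.
By Lemma~\ref{lem:jets} the derivative of \((f_1,f_2)\) is surjective.
At fixed \(J\) its index is at most
\[
	d_Z=d+2|Z|-2n|Z|.
\]
Lemma~\ref{lem:sard} now gives (a).

\emph{Step 2: Proof of \textup{(b)}.}
Let \(\cY\) be the Banach manifold of triples \((t,\phi,[\eta])\) of class \(W^{k,2}\), where \([\eta]\) is the complex line spanned by a non-zero section of \(L_t\otimes\phi^*T^\vee N\).
We identify the complex bundles for different \(t\) and \(J\) with fixed ones, pointwise in \(J\).
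To the two equations we add
\[
	f_3=\db\eta=0,
\]
where the operator is induced by \(L_t\) and \(\db_\phi\).
For non-holomorphic \(\phi\), we define \(\db_\phi\) as the complex linear part of the \((0,1)\)-part of~\eqref{eq:Dphi}.
Let \(\cZ\) be the set of solutions for which \(\phi\) is simple with divisor \(Z\).
By~\eqref{eq:RR} its slice \(\cZ_J\) projects onto the set that we want to bound.

At fixed \(J\), the derivative of \((f_1,f_3)\) in \((\phi,\eta)\) is triangular with Cauchy--Riemann operators on the diagonal.
The section \(\eta\) itself lies in the kernel, so passing to \([\eta]\) lowers the index by two and does not change the image.
Hence \(f=(f_1,f_2,f_3)\) is Fredholm at fixed \(J\), with index at most \(d_Z-2c-2\).

To bound the cokernel of \(df\), choose the disc \(O\) disjoint from the zeros of \(\eta\).
Consider the variations \((Y,\dot\eta)\) with \(Y\) as in Lemma~\ref{lem:var}(ii), keeping \(t\) and \(\phi\) fixed.
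They do not change \(f_1\) or \(f_2\), and they change \(f_3\) by
\[
	\db\dot\eta-\eta\circ\alpha,\qquad\alpha\in\Omega^{0,1}_c(O,\Hom_\C(\nu,E)).
\]
Here \(\eta\circ\alpha\) is an arbitrary element of \(\Omega^{0,1}_c(O,L\otimes\nu^\vee)\).
By Lemma~\ref{lem:var}(iii), the variations for which \(\dot\eta\) takes values in \(L\otimes\nu^\vee\) already produce all \((0,1)\)-forms with values in \(L\otimes\nu^\vee\).
The map \(\eta\mapsto\eta\circ d\phi\) identifies the quotient of \(L\otimes E^\vee\) by \(L\otimes\nu^\vee\) with
\[
	\Lambda=L\otimes K(-Z).
\]
As the derivative of \((f_1,f_2)\) is surjective, \(\coker df\) is a quotient of \(H^1(\Lambda)\).
By Serre duality,
\[
	h^1(\Lambda)=h^0(L^{-1}(Z))\leq a+|Z|.
\]
Lemma~\ref{lem:sard} applies with
\[
	e=d_Z-2c-2+2a+2|Z|=d-2c-2+2a-2(n-2)|Z|.
\]
Since \(n\geq2\), this proves (b).

\emph{Step 3: Proof of \textup{(c)}.}
By Serre duality we now have to consider the subset of \(\cZ\) on which \(\eta\circ d\phi=0\).
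Fix a point of this subset and put \(r=h^0(\Lambda)\).
Choose \(r\) points outside \(Z\) such that evaluation at these points is an isomorphism \(H^0(\Lambda)\to\C^r\).
Choose non-zero tangent vectors \(v_1,\dots,v_r\) at these points, and add the equations
\[
	f_4=\bigl(\eta(d\phi\,v_s)\bigr)_{s=1}^r=0.
\]
They hold on our subset and lower the index by \(2r\).

The variations of Step 2 with \(\dot\eta\) in \(L\otimes\nu^\vee\) do not change \(f_4\).
Modulo their image, the other variations of Step 2 act by
\[
	\Gamma(\Lambda)\to\Omega^{0,1}(\Lambda)\oplus\C^r,\qquad q\mapsto\bigl(\db q,(q(v_s))_s\bigr).
\]
By the choice of the points, the cokernel of this map is again \(H^1(\Lambda)\).
We have \(h^1(\Lambda)-r=\chi(L^{-1}(Z))=2-2p+|Z|\).
Hence Lemma~\ref{lem:sard} applies with
\[
	e=d_Z-2c-2+2(2-2p+|Z|)=d-2c-2+4(1-p)-2(n-2)|Z|.
\]

\emph{Step 4: Proof of \textup{(d)}.}
Let \(s_1,s_2\) be a basis of \(H^0(L^{-1})\).
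By~\eqref{eq:h0}, a curve as in (d) carries a non-zero holomorphic section \(\psi\) of \(L\otimes E\) that is \(L^2\)-orthogonal to \(d\phi(s_1)\) and \(d\phi(s_2)\).
Such a section is not everywhere tangent to the curve.
We use the unknowns \((\phi,[\psi])\) and the equations \(f_1=0\), \(\db\psi=0\), together with the two complex orthogonality conditions, in which we replace \(d\phi\) by its complex linear part.
The index at fixed \(J\) is \(d+2c-2-4\).

Choose \(O\) such that the normal component of \(\psi\) has no zero on \(O\).
Then \(\alpha(\psi)\) is an arbitrary element of \(\Omega^{0,1}_c(O,L\otimes E)\).
By Lemma~\ref{lem:var}, the variations \((Y,\dot\psi)\) surject onto the second equation without changing \(f_1\).
The variations \(\dot\psi\in d\phi(H^0(L^{-1}))\) surject onto the orthogonality conditions and change nothing else.
Thus \(df\) is surjective, and Lemma~\ref{lem:sard} gives (d).
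\end{proof}

For domain-dependent structures the tangential defect disappears.

\begin{prop}\label{prop:domain}
Fix \((\Sigma,L)\).
For generic \(J=(J_z)\), the operator \(D_\phi\) is surjective for all non-constant curves, and those with \(H^1(L\otimes E)\neq0\) have dimension at most \(2n(1-p)-2\).
\end{prop}

\begin{proof}
The space of domain-dependent structures is again a separable Fréchet space, and a variation \(Y\) is now defined on \(\Sigma\times N\).
Let \(O\) be any disc on which \(d\phi\) has no zero.
The graph of \(\phi|_O\) is a submanifold transversal to the fibers \(\{z\}\times N\).
We can therefore prescribe \(Y\) along the graph.
If \(Y\) vanishes there, we can prescribe \(\nabla_\xi Y\) for all \(\xi\in E\).
Hence Lemma~\ref{lem:var} holds with \(\Hom_\C(E,E)\) in place of \(\Hom_\C(\nu,E)\).

It follows as before that the derivatives of \(f_1\) and of \((f_1,f_3)\) are surjective.
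At fixed \(J\) the index of the latter is \(2n(1-p)+2c-2c-2\).
Now apply Lemma~\ref{lem:sard}.
\end{proof}

\section{The moduli space for generic \(J\)}\label{sec:generic}

We now combine the criterion of Section~\ref{sec:functor} with the estimates of Section~\ref{sec:perturb}.
There are countably many classes \(A\) and finitely many spin structures, so we may fix one of each.
We will use that the orbit of a simple curve under the identity component of \(\operatorname{Aut}(\Sigma)\) has dimension \(6\) for \(p=0\) and dimension \(2\) for \(p=1\).
An invariant set of smaller dimension is therefore empty.
For \(p=1\) the bundle \(L\) has degree zero and is preserved by translations.
Thus all the sets in Proposition~\ref{prop:count} are invariant.

\subsection{Positive genus}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
(i) Apply Proposition~\ref{prop:count} with \(\cT\) a point.
For generic \(J\), the operator \(D_\phi\) is surjective at all simple curves.
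By (b), the simple curves at which \(\Dirac\) is not surjective have dimension at most
\[
	2n(1-p)-2+2a.
\]
For \(p\geq2\) this is negative.
For \(p=1\) it is at most zero, and the set is empty by translation invariance.
The statement on \(\cM^*(\cX,A)\) follows from Propositions~\ref{prop:lin}(i) and~\ref{prop:charts}(iii), or from the main theorem of~\cite{KSY}.

(ii) Local slices for Teichmüller space provide countably many families \((j_t,L_t)\) that contain every spin curve of genus \(p\) up to isomorphism.
They have \(\dim\cT=6p-6\) for \(p\geq2\) and \(\dim\cT=2\) for \(p=1\).
Let \(J\) satisfy Proposition~\ref{prop:count} for all of them.
The derivative of \(\db_{j_t,J}\phi\) in \(t\) takes values in \(d\phi(\Omega^{0,1}(T\Sigma))\).
Hence \(d\phi\colon H^1(T\Sigma)\to\coker D_\phi\) is surjective at every simple curve.
By (c), the simple curves with \(H^1(L\otimes\nu)\neq0\) have dimension at most
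\[
	\dim\cT+(2n+4)(1-p)-2.
\]
For \(p\geq2\) this equals \(-2(n-1)(p-1)-2<0\).
For \(p=1\) it is zero, and the set is again empty by translation invariance.
By Proposition~\ref{prop:lin}(ii), the operator \(\bL_x\) is surjective at all simple curves of every complete family.
Proposition~\ref{prop:charts}(iii) gives the claim.

(iii) The bound in Proposition~\ref{prop:domain} is negative for \(p\geq1\).
Hence \(\bD_x\) is surjective at all non-constant curves, and Proposition~\ref{prop:charts}(iii) applies.
If \(A\neq0\) there are no constant curves.
\end{proof}

\begin{rem}
For \(n\geq3\) and \(p\geq2\), the bound (b) for the Teichmüller slices is \((6-2n)(p-1)-2<0\).
In this range a generic \(J\) makes \(\Dirac\) surjective along the simple curves on all Riemann surfaces of genus \(p\) at once.
\end{rem}

\begin{rem}
The restriction to simple curves in (i) is already needed for \(D_\phi\).
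Along a branched cover of degree \(m\) of an exceptional sphere in a four-manifold, the normal part of \(D_\phi\) has the negative index \(2(1-p)-2m\).
\end{rem}

\subsection{Genus zero}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let \(J\) satisfy Proposition~\ref{prop:count} with \(\cT\) a point.
Then \(D_\phi\) is surjective on \(X\), which is a manifold of dimension \(d=2n+2c\).
By~\eqref{eq:RR} and~\eqref{eq:h0} we have \(h^0(L\otimes E)\geq\max(c,2)\).
The set \(X^{sing}\) where the inequality is strict is closed by semicontinuity.

Suppose that \(c\geq2\).
Then \(X^{sing}\) is the set where \(H^1(L\otimes E)\neq0\).
By (b) its codimension is at least \(2c-2\).
Over its complement Proposition~\ref{prop:charts}(iii) applies.

Suppose that \(c\leq1\).
By~\eqref{eq:h0}, \(X^{sing}\) is the union of the sets in (a) and (d).
The second has codimension at least \(6-2c\).
The first has codimension at least \(2n-2\), which is at least \(6-2c\) unless \(c\leq3-n\).
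In the remaining case its dimension is at most \(2c+2<6\), so it is empty.
This proves the bound on the codimension.

Still for \(c\leq1\), put \(V=X\setminus X^{sing}\) and \(U=V\times\C^{0|2}\).
Let \(v_1,v_2\) be the odd superconformal vector fields on \(\PP^{1|1}\) given by a basis of \(H^0(L^{-1})\).
The finite series \(g_\epsilon=\exp(\epsilon^1v_1+\epsilon^2v_2)\) is a family of superconformal automorphisms over \(\C^{0|2}\).
Therefore
\[
	u=\phi\circ\pr\circ\,g_\epsilon,\qquad(\phi,\epsilon)\in U,
\]
is a family of super \(J\)-holomorphic curves.
By~\eqref{eq:fields}, its differential maps the odd tangent space isomorphically onto \(d\phi(H^0(L^{-1}))\).
On \(V\) this space is all of \(H^0(L\otimes E)\).
By Proposition~\ref{prop:charts}(ii), \(U\) represents \(\cM|_V\), and its dimension is \(2n+2c\,|\,4\).

Finally, let \(c\) be arbitrary and suppose that \(\cM|_V\) is a supermanifold for some open \(V\subset X\).
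Its reduced manifold is \(V\), and its odd dimension is locally constant.
By Propositions~\ref{prop:charts}(i) and~\ref{prop:lin}(i), this dimension equals \(2h^0(L\otimes E)\).
As \(X\setminus X^{sing}\) is dense, \(V\) cannot meet \(X^{sing}\).
\end{proof}

\subsection{Singularities that survive perturbation}

For the first part of Theorem~\ref{thm:sharp} we construct a Kähler model in which the kernel of \(\Dirac\) jumps transversally, and we transplant it to \(N\).

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)}]
Put \(k=c-1\geq1\).
Take two copies of \(\C^n\) with coordinates \((z,v,w,u)\), where \(u\in\C^{n-3}\), and glue them over \(z\neq0\) by
\[
	z'=z^{-1},\qquad v'=z^{-k}v,\qquad w'=z\bigl(w+\tfrac12z^{-k}v^2\bigr),\qquad u'=u.
\]
This defines a complex manifold \(W\) fibered over \(\PP^1\).
For every polynomial \(q(z)\) of degree at most \(k\) there is a holomorphic section \(\phi_q\) with \(v=q(z)\) and \(u=0\).
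Its component \(-w\) is the polynomial part of the Laurent polynomial \(\frac12z^{-k}q^2\).
The normal bundle of \(\phi_q\) is an extension
\begin{equation}\label{eq:ext}
	0\to\cO(-1)\oplus\cO^{n-3}\to\nu_q\to\cO(k)\to0
\end{equation}
with cocycle \(z^{-k}q(z)\) in the first summand.
It has degree \(c-2\) and \(H^1(\nu_q)=0\), so \(D_{\phi_q}\) is surjective.
After tensoring~\eqref{eq:ext} with \(L=\cO(-1)\), the connecting homomorphism is
\[
	\delta_q\colon H^0(\cO(k-1))\to H^1(\cO(-2))\cong\C,\qquad s\mapsto\operatorname{Res}_{z=0}z^{-k}q(z)s(z)\,dz.
\]
The linear map \(q\mapsto\delta_q\) is onto the dual of \(H^0(\cO(k-1))\cong\C^k\).

Let \(\varrho\geq0\) be a smooth function on \(W\) that vanishes on the image of \(\phi_0\) and has positive definite normal Hessian there.
The sum of \(\mathrm{i}\partial\db\varrho\) and the pullback of a Kähler form on \(\PP^1\) of area \(\omega(A)\) is a Kähler form near \(\phi_0\).
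The given symplectic sphere in \(N\) has the same area and a normal bundle of the same rank and degree.
By the symplectic neighbourhood theorem, the two spheres have symplectomorphic neighbourhoods.
We thus obtain a compatible \(J_0\) on \(N\) which near the sphere is the complex structure of \(W\).

Near \((J_0,\phi_0)\) all curves are embedded, \(D_\phi\) is surjective, and the manifolds \(X_J\) depend smoothly on \(J\).
At \((J_0,\phi_0)\) the Dolbeault operator of \(L\otimes\nu\) has kernel \(\C^k\) and cokernel \(\C\).
Lyapunov--Schmidt reduction gives a smooth map
\[
	(J,\phi)\mapsto R(J,\phi)\in\Hom(\C^k,\C),\qquad\coker R(J,\phi)\cong H^1(L\otimes\nu),
\]
with \(R(J_0,\phi_0)=0\).
Its derivative at this point is the derivative of the Dolbeault operator, restricted to the kernel and projected to the cokernel.
In a smooth splitting of~\eqref{eq:ext}, that operator is triangular, and its off-diagonal entry represents the cocycle.
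Hence the derivative of \(R\) along the family \(\phi_q\) is \(q\mapsto\delta_q\), which is surjective.

By the implicit function theorem, for all \(J\) close to \(J_0\) the zeros of \(R(J,\cdot)\) near \(\phi_0\) form a non-empty submanifold of \(X_J\) of codimension \(2k=2c-2\).
By~\eqref{eq:RR} and~\eqref{eq:h0}, \(h^0(L\otimes E)\) equals \(c+1\) on this submanifold and \(c\) on its complement.
Proposition~\ref{prop:charts}(i) shows that the moduli space is not a supermanifold near its points.
\end{proof}

For the second part we show that a characteristic number obstructs the surjectivity of \(\Dirac\).

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
Here \(\omega\) is the Fubini--Study form, normalized to represent the class \(h=c_1(H)\) of the hyperplane bundle \(H\), and \(c=2\).
The class \(A\) has the least possible positive area.
Hence its curves are simple and cannot bubble.

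Call \(J\) regular if \(D_\phi\) is surjective for all spheres of class \(A\).
In that case \(F=X_J/\mathrm{PSL}(2,\C)\) is a closed oriented manifold of dimension \(2n-2\).
It carries the universal sphere bundle \(\pi\colon\mathcal{C}\to F\) and the evaluation map \(\ev\colon\mathcal{C}\to N\).
Any two regular structures give compact oriented cobordant data, see~\cite[Sections~3.1 and~7.1]{MS}.

The Chern connection of \(H\) makes \(\ev^*H^{-1}\) holomorphic on every fiber of \(\pi\).
It has degree \(-1\) there and is therefore isomorphic to \(L\).
Let \(T_\pi\) be the vertical tangent bundle, and use the index of families of Cauchy--Riemann operators to define
\[
	\tau=c_1\Bigl(\ind\bigl(\ev^*(TN\otimes H^{-1})\bigr)-\ind\bigl(T_\pi\otimes\ev^*H^{-1}\bigr)\Bigr),\qquad\sigma=\pi_*\ev^*h^2.
\]
Both classes in \(H^2(F)\) extend over the cobordisms.
Hence the number
\[
	I=\int_F\tau\,\sigma^{n-2}
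\]
is the same for all regular \(J\).

Suppose that, for some \(J\), the moduli space \(\cM(A)\) is a supermanifold of dimension~\eqref{eq:dim}.
By Propositions~\ref{prop:charts}(i) and~\ref{prop:lin}(i), the kernels of \(D_\phi\) and \(\Dirac\) have the dimension of their index at every curve.
Thus \(J\) is regular and \(\Dirac\) is everywhere surjective.
The two indices in \(\tau\) are then the vector bundles with fibers \(H^0(L\otimes E)\) and \(H^0(L^{-1})\).
Both have rank two, and \(d\phi\) injects the second into the first.
It follows that \(\tau=0\) and \(I=0\).

We now compute \(I\) for the standard complex structure.
For a general hypersurface of degree \(n\) in \(\PP^{n+1}\), the Fano scheme \(F\) of lines is non-empty and smooth of complex dimension \(n-1\), see~\cite[Theorem~V.4.3]{Kol}.
As \(\chi(\nu)=n-1\), we have \(H^1(\nu)=0\) for all lines, and the standard structure is regular.
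Let \(S\) and \(Q\) be the restrictions to \(F\) of the tautological sub- and quotient bundle of the Grassmannian.
Then \(\mathcal{C}=\PP(S)\), and \(\sigma=c_1(S^\vee)=c_1(Q)\) is the Plücker class.
The normal bundles of the lines fit into the exact sequence
\[
	0\to\nu\otimes\ev^*H^{-1}\to\pi^*Q\to\ev^*H^{n-1}\to0.
\]
Consequently,
\[
	\tau=c_1(Q)-c_1(\operatorname{Sym}^{n-1}S^\vee)=\Bigl(1-\binom n2\Bigr)\sigma.
\]
As \(\sigma\) is ample and \(n\geq3\), we obtain \(I<0\).
This contradiction completes the proof.
\end{proof}

\subsection{Examples}

\begin{ex}[Calabi--Yau threefolds]
Let \(n=3\) and \(c_1(TN)=0\), and let \(J\) be generic.
For a universal family of genus \(p\geq2\), the simple super curves form a supermanifold of dimension \(0\,|\,4p-4\).
In genus zero, \(X^{sing}\) is an invariant set of dimension at most zero and hence empty.
Thus \(\cM^*(A)\) is a supermanifold of dimension \(6\,|\,4\), although \(\Dirac\) is not surjective at any of its points.
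\end{ex}

\begin{ex}[Aspherical targets]
Let \(N\) be closed, with \(\omega\) vanishing on \(\pi_2(N)\), and let \(p\geq1\) and \(A\neq0\).
Curves with fixed domain cannot bubble.
By Theorem~\ref{thm:positive}(iii), \(\cM(\cX,A)\) is a compact supermanifold for generic domain-dependent \(J\).
\end{ex}

\begin{ex}[Spheres in dimension four]
For \(n=2\) and \(p=0\), the bundle \(\nu\) is a line bundle of degree \(c-2-|Z|\).
By~\eqref{eq:h0}, \(h^0(L\otimes E)=\max(c,2+|Z|)\).
Hence, for generic \(J\), the moduli space is singular exactly at the simple spheres with more than \(\max(c-2,0)\) critical points, counted with multiplicity.
\end{ex}

\begin{thebibliography}{BHPR26}

\bibitem[BH25]{BH}
U.~Bruzzo and D.~Hernández Ruipérez.
\emph{Moduli of stable supermaps}.
arXiv:2505.22233.

\bibitem[BHPR26]{BHPR}
U.~Bruzzo, D.~Hernández Ruipérez, E.~Pavia and A.~T.~Ricolfi.
\emph{Derived supergeometry and perfect obstruction theories on algebraic superstacks}.
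arXiv:2610.08608.

\bibitem[CG72]{CG}
C.~H.~Clemens and P.~A.~Griffiths.
\emph{The intermediate Jacobian of the cubic threefold}.
Ann.\ of Math.\ 95 (1972).

\bibitem[CM07]{CM}
K.~Cieliebak and K.~Mohnke.
\emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}.
J.~Symplectic Geom.\ 5 (2007).

\bibitem[DW20]{DW}
A.~Doan and T.~Walpuski.
\emph{Equivariant Brill--Noether theory for elliptic operators and super-rigidity of \(J\)-holomorphic maps}.
arXiv:2006.01352.

\bibitem[Gro11]{Gro}
J.~Groeger.
\emph{Transversality for holomorphic supercurves}.
arXiv:1103.0364.

\bibitem[GW14]{GW}
C.~Gerig and C.~Wendl.
\emph{Generic transversality for unbranched covers of closed pseudoholomorphic curves}.
arXiv:1407.0678.

\bibitem[IS99]{IS}
S.~Ivashkovich and V.~Shevchishin.
\emph{Complex curves in almost-complex manifolds and meromorphic hulls}.
arXiv:math/9912046.

\bibitem[JY26]{JY}
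Q.~Ji and J.~Yao.
\emph{Surjectivity of real-linear Cauchy--Riemann operators: from the minimal Harder--Narasimhan slope to automatic transversality}.
arXiv:2608.18997.

\bibitem[Kol96]{Kol}
J.~Kollár.
\emph{Rational curves on algebraic varieties}.
Springer, 1996.

\bibitem[KSY19]{KSY}
E.~Keßler, A.~Sheshmani and S.-T.~Yau.
\emph{Super \(J\)-holomorphic curves: construction of the moduli space}.
arXiv:1911.05607.

\bibitem[KSY20]{KSY2}
E.~Keßler, A.~Sheshmani and S.-T.~Yau.
\emph{Super quantum cohomology I: super stable maps of genus zero with Neveu--Schwarz punctures}.
arXiv:2010.15634.

\bibitem[LR88]{LR}
C.~LeBrun and M.~Rothstein.
\emph{Moduli of super Riemann surfaces}.
Comm.\ Math.\ Phys.\ 117 (1988).

\bibitem[MS12]{MS}
D.~McDuff and D.~Salamon.
\emph{\(J\)-holomorphic curves and symplectic topology}.
2nd ed., American Mathematical Society, 2012.

\bibitem[Oh09]{Oh}
Y.-G.~Oh.
\emph{Higher jet evaluation transversality of \(J\)-holomorphic curves}.
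arXiv:0904.3573.

\bibitem[Wen16]{Wen}
C.~Wendl.
\emph{Transversality and super-rigidity for multiply covered holomorphic curves}.
arXiv:1609.09867.

\end{thebibliography}

\end{document}
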